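\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathrsfs,esint,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\sL}{\mathscr L}
\newcommand{\sP}{\mathscr P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\sV}{\mathsf V}
\newcommand{\sF}{\mathsf F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Parabolic equations with arbitrary degeneracy]{Calder\'on--Zygmund estimates for parabolic equations with arbitrary degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K65, 35B65, 35D40, 42B37}
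\keywords{Degenerate parabolic equations; Lipschitz vector fields; VMO coefficients; degenerate viscous Hamilton--Jacobi equations}

\begin{abstract}
Let $\sL=\partial_t-\tr(\sigma\sigma^TD^2)$ and suppose only that $|\sigma|\sigma$ is Lipschitz. No rank or bracket condition is imposed. We prove that, for every $1<p<\infty$, the $L_p$ norms of $u_t$ and $\sigma^TD^2u\,\sigma$ are controlled by those of $\sL u$ and $Du$. The estimate extends to VMO coefficients and weighted mixed norms. It fails for H\"older continuous $\sigma$, and the gradient term is necessary. Consequently, every Lipschitz viscosity solution of a degenerate viscous Hamilton--Jacobi equation with such a diffusion and any continuous Hamiltonian is a strong solution, with $\sigma^TD^2u\,\sigma\in L_{p,\mathrm{loc}}$ for all $p<\infty$ and $\sigma^TDu\in C^{1/2}_{\mathrm{loc}}$. Both conclusions are optimal.
\end{abstract}
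\maketitle

\section{Introduction and main results}

\subsection{Settings}
Write $z=(t,x)\in\bR^{d+1}$. Let $\sigma(z)$ be a $d\times m$ matrix, put $A=(a_{ij})=\sigma\sigma^T$, and consider
\begin{equation}\label{L}
\sL u=u_t-\tr(AD^2u).
\end{equation}
Matrices carry the Hilbert--Schmidt norm, and $D$ is the gradient in $x$. Our only hypothesis is that $S:=|\sigma|\sigma$ is Lipschitz. We quantify this by
\begin{equation}\label{H}
|DS|\le K,\qquad |\partial_tS|\le K^2\qquad\text{for some }K>0.
\end{equation}
Every bounded Lipschitz $\sigma$ qualifies, and this is the standard hypothesis in the theory of viscosity solutions. So does $\sigma=A^{1/2}$ for any bounded nonnegative $A\in C^{1,1}(\bR^{d+1})$; see \cite[Section 5.2]{SV}. One may also multiply such a $\sigma$ by $\min\{1,\operatorname{dist}(x,\Gamma)\}^{\alpha/2}$, where $\Gamma$ is any closed set and $\alpha\ge1$. The rank and the range of $A$ are free to change from point to point.

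The basic form of our result is the following.

\begin{theorem}\label{thm1}
Assume \eqref{H} and let $p\in(1,\infty)$. For all $u\in C_0^\infty(\bR^{d+1})$,
\begin{equation}\label{main}
\|u_t\|_{L_p}+\|\sigma^TD^2u\,\sigma\|_{L_p}\le N\big(\|\sL u\|_{L_p}+K\|Du\|_{L_p}\big),
\end{equation}
where $N=N(d,m,p)$.
\end{theorem}

Theorem \ref{thm2} adds VMO coefficients and weighted mixed norms. Remarks \ref{sharp1} and \ref{sharp2} show that neither the Lipschitz hypothesis nor the gradient term can be weakened in the H\"older or Sobolev scale.

The gradient term costs nothing in our main application, the equation
\begin{equation}\label{HJ}
u_t+H(z,u,Du)=\tr(AD^2u).
\end{equation}
Its solutions are known to be Lipschitz under the usual coercivity conditions, however degenerate $A$ is \cite{AT}. Theorem \ref{thmHJ} determines their regularity beyond this. For any continuous $H$, a Lipschitz viscosity solution satisfies \eqref{HJ} almost everywhere, and
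\[
\sigma^TD^2u\,\sigma\in L_{p,\mathrm{loc}}\quad\text{for all }p<\infty,\qquad \sigma^TDu\in C^{1/2}_{\mathrm{loc}}.
\]

\subsection{Relevant literature}
Our starting point is the work of Dong, Phan, and Tran \cite{DPT21,DPT}. They developed a weighted Sobolev theory on the half space for diffusions comparable to $x_d^\alpha I$, $0<\alpha<2$, with the aim of understanding the fine regularity of solutions of \eqref{HJ}. The nonlinear theorem in \cite{DPT} requires the gradient dependence of $H$ to vanish at least linearly at the boundary, and general Hamiltonians are left for future work. Related results concern singular drifts \cite{DP} and scalar Muckenhoupt weights \cite{CFP,FP}. In all of these, the diffusion is a scalar weight times a uniformly elliptic matrix. The survey \cite{Dong} covers the uniformly elliptic theory.

For anisotropic degeneracy, second derivative estimates in $L_p$ are classical for smooth vector fields satisfying H\"ormander's condition \cite{RS}, also with VMO coefficients \cite{BB}. The theory of general nonnegative $A$ \cite{OR,GGK} propagates the Sobolev regularity of the data, but does not give an estimate like \eqref{main} for $p\ne2$. Second derivative estimates for degenerate $A=A(t)$ are in \cite{KK}.

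The closest earlier work known to us is the pseudodifferential calculus of Nagel and Stein \cite{NS}, which is modelled on symbols such as $(|\sigma^T\xi|^4+|\xi|^2)^{1/4}$. Our cylinders are parabolic versions of their balls, and we claim no novelty for the elliptic form of \eqref{main} when $\sigma$ is smooth. For Lipschitz $\sigma$, we are not aware of an earlier proof.

When $H$ is convex and the data are twice differentiable, semiconcavity yields bounds on $\sigma^TD^2u\,\sigma$; see \cite[Chapter 4]{Kr}. That argument is unavailable for general $H$ or Lipschitz $\sigma$. For scalar diffusions $a(x)\Delta$, Mitake and Tran \cite{MT} used the boundedness of $a\Delta u$ to prove a commutation lemma for mollified solutions. Theorem \ref{thmHJ}(iii) extends it to matrix diffusions.

Theorem \ref{thm2} does not contain the linear results of \cite{DPT}. Those have no gradient term, and they allow $\alpha<1$ and coefficients merely measurable in $x_d$.

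\subsection{Main ideas and approaches}
For $p=2$, the difference between $|\sigma^TD^2u\,\sigma|^2$ and $(\tr AD^2u)^2$ is, up to lower order terms, a sum of Jacobians of $\sigma^TDu$ with Lipschitz weights. An estimate of Brezis and Nguyen \cite{BN} bounds these by half a derivative of $\sigma^TDu$. Calder\'on's commutator theorem \cite{Cal} supplies exactly that half derivative.

For other $p$, we use a viscosity that depends on the scale. On a time interval of length $r^2$, we mollify $u$ at spatial scale $r^2$ and replace $A$ by $A+r^2I$. Both operations cost only $Du$. The new operator is uniformly parabolic on a suitable cylinder, and this gives a good local approximation of $u$. For $p<2$ we glue the approximations into a Calder\'on--Zygmund decomposition of $u$ itself, in the spirit of \cite{Au}. The general case then follows from a good-$\lambda$ argument as in \cite{CP,AM}.

\subsection*{Organization of the paper}
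Section \ref{s2} states the linear results and shows that they are sharp. Section \ref{s3} describes the geometry. Section \ref{s4} treats $\sL$ for $p\le2$, and Section \ref{s5} completes the linear theory. Equation \eqref{HJ} is studied in Section \ref{s6}.

\section{Function spaces, parabolic cylinders, and main results}\label{s2}

\subsection{Function spaces}
For a weight $\omega$ on $\bR$, the norm of $L_{q,p}(\omega)$ is
\[
\Big(\int_\bR\|g(t,\cdot)\|_{L_p(\bR^d)}^q\,\omega(t)\,dt\Big)^{1/q}.
\]
We write $(g)_Q=\fint_Qg$ and $\|g\|_{p,Q}=(\fint_Q|g|^p)^{1/p}$.

The matrix $A=SS^T/|S|$ is Lipschitz. So whenever $u$ and $Du$ are locally integrable, we may define
\[
\sL u=u_t-D_i(a_{ij}D_ju)+D_ia_{ij}\,D_ju
\]
as a distribution. Fix an even $0\le\eta\in C_0^\infty(B_1)$ with integral one, and let $u^\eps=u*\eta_\eps$ be the mollification in $x$. We say that $\sigma^TD^2u\,\sigma\in L_{p,\mathrm{loc}}$ if $\sigma^TD^2u^\eps\sigma$ converges in $L_{p,\mathrm{loc}}$, and we denote the limit by the same symbol. If $\sigma$ is Lipschitz with columns $X_i$, and $Du\in L_{p,\mathrm{loc}}$, this implies that the weak derivatives $X_iX_ju$ belong to $L_{p,\mathrm{loc}}$.

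\subsection{Parabolic cylinders}
For $z_0=(t_0,x_0)$ and $r>0$, set
\begin{equation}\label{Q}
Q_r(z_0)=\big\{(t,x):|t-t_0|<r^2,\ |(A(z_0)+K^2r^2I)^{-1/2}(x-x_0)|<r\big\}.
\end{equation}
For $A=x_dI$, these have the shape of the cylinders in \cite{DPT}.

\subsection{Main results}
Let $B(z)$ be a measurable symmetric $m\times m$ matrix with $\nu I\le B\le\nu^{-1}I$, where $\nu\in(0,1]$. Put
\[
\sP u=u_t-\tr(B\,\sigma^TD^2u\,\sigma).
\]

\begin{assumption}[$r_0,\delta$]\label{vmo}
For every cylinder $Q$ of radius at most $r_0\in(0,\infty]$, we have $\fint_Q|B-(B)_Q|\le\delta$.
\end{assumption}

\begin{theorem}\label{thm2}
Let $p,q\in(1,\infty)$ and $K_0\ge1$. There are $\delta,N>0$, depending only on $d,m,\nu,p,q,K_0$, with the following property. Suppose that \eqref{H} and Assumption \ref{vmo} $(r_0,\delta)$ hold, and that $[\omega]_{A_q(\bR)}\le K_0$. Then for all $u\in C_0^\infty(\bR^{d+1})$,
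\begin{equation}\label{main2}
\|u_t\|+\|\sigma^TD^2u\,\sigma\|\le N\big(\|\sP u\|+K\|Du\|+r_0^{-2}\|u\|\big),
\end{equation}
where $\|\cdot\|$ is the norm of $L_{q,p}(\omega)$.
\end{theorem}

Theorem \ref{thm1} is the case $B=I$, $r_0=\infty$, $q=p$, and $\omega=1$.

\begin{corollary}\label{cor}
Let $\cO\subset\bR^{d+1}$ be open, let $|\sigma|\sigma$ be locally Lipschitz in $\cO$, and let $p\in(1,\infty)$. If $u$, $Du$, and $\sL u$ belong to $L_{p,\mathrm{loc}}(\cO)$, then so do $u_t$ and $\sigma^TD^2u\,\sigma$. Moreover, $\sL u=u_t-\tr(\sigma^TD^2u\,\sigma)$ almost everywhere.
\end{corollary}

\begin{remark}\label{sharp1}
There is a $\sigma$ with $\sigma\in C^\gamma$ and $A\in C^{1,\gamma}$ for all $\gamma<1$, for which \eqref{main} fails for every $p$ and all constants $N,K$.

Take $d=2$ and $\vartheta\in C_0^\infty(-1,1)$ with $\int\vartheta^2=1$, and put $q_k(s)=k\vartheta^2(ks)$. Solve $\psi''=q_k\psi$ with $\psi=1$ for $s\le-1$. By Gronwall's inequality, $1\le\psi\le N$ and $|\psi'|\le N$ on $[-2,2]$, uniformly in $k$. Multiply $\psi$ by a fixed cutoff that equals one on $[-1,1]$ and is supported in $(-2,2)$. This gives $\phi$ with
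\[
|\phi|+|\phi'|+|\phi''-q_k\phi|\le N,\qquad\|q_k\phi\|_{L_p}\ge ck^{1-1/p}.
\]
Let $A=\operatorname{diag}(1,a)$ with $a=h^2q_k(x_1/h)$, and let
\[
u=\phi(x_1/h)\cos(x_2/h^2)\,\zeta(t,x_2),
\]
where $\zeta$ is a fixed cutoff. If $h$ is small in terms of $k$, then
\[
\|\sL u\|_{L_p}+\|Du\|_{L_p}\le Nh^{1/p-2},\qquad\|aD_{22}u\|_{L_p}\ge ck^{1-1/p}h^{1/p-2}.
\]
Also $\|\sqrt a\|_{C^\gamma}+\|a\|_{C^{1,\gamma}}\le N_kh^{1-\gamma}$. Choose $h=h_k$ so that the last bound is at most $2^{-k}$ for $\gamma=1-1/k$. Adding widely separated translates of these coefficients gives the example.
\end{remark}

\begin{remark}\label{sharp2}
Even for smooth $\sigma$, the term $Du$ cannot be replaced by a derivative of order less than one. Let $d=2$, $m=1$, and $\sigma=(1,x_1)^T$ near the origin. The function $\psi=x_2-x_1^2/2-t$ satisfies $\sigma^TD\psi=0$ and $\sL\psi=0$ there. So for $u=\zeta\cos(k\psi)$, with a fixed cutoff $\zeta$, the function $\sL u=\cos(k\psi)\sL\zeta$ stays bounded as $k\to\infty$. However, $\|u_t\|_{L_p}$ grows like $k$, while the Sobolev norm of $u$ of order $\theta<1$ is $O(k^\theta)$.
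\end{remark}

\section{Preliminaries}\label{s3}

Replacing $u$ by $u(t,Kx)$ and $\sigma$ by $K^{-1}\sigma(t,Kx)$ reduces everything to $K=1$. In this section and the next, the cylinders are given by \eqref{Q} with $K=1$, but we let $S$ have any Lipschitz constant $\kappa$ in $(t,x)$. Constants may depend on $d,m,\kappa$ and the exponents. We put
\[
\sV(u)=|u_t|+|\sigma^TD^2u\,\sigma|,\qquad\sF(u)=|\sL u|+|Du|,
\]
and
\[
G_r=A+r^2I,\qquad\sL_r=\sL-r^2\Delta.
\]
Note that $|\sigma^TM\sigma|=|A^{1/2}MA^{1/2}|$ for symmetric $M$. Also, $0\le P\le cP'$ implies $|P^{1/2}MP^{1/2}|\le c|P'^{1/2}MP'^{1/2}|$.

\subsection{The geometry of the cylinders}
To $Q=Q_r(z_0)$ we attach the coordinates
\begin{equation}\label{coord}
t=t_0+r^2s,\qquad x=x_0+Ty,\qquad T=rG_r(z_0)^{1/2},
\end{equation}
and we let $\tau Q=\{|s|<\tau^2,\ |y|<\tau\}$. Observe that $T\ge r^2I$, and that
\[
r^2\sL_r=\partial_s-\tr(\tilde AD_y^2),\qquad\tilde A=G_r(z_0)^{-1/2}G_r(z)G_r(z_0)^{-1/2}.
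\]

\begin{lemma}\label{geom}
On $6Q$ we have $N^{-1}I\le\tilde A\le NI$, and $\tilde A$ is Lipschitz in $(s,y)$ with constant $N$.
\end{lemma}
\begin{proof}
Let $\mu=\tr A=|S|$ and $\bar\mu=\mu+r^2$. For a unit vector $e$, let $a_e=e^TAe=|S^Te|^2/\mu$ and $g_e=a_e+r^2$. Differentiating $a_e$ gives $\sqrt\mu\,|Da_e|\le N\sqrt{a_e}$. As $A$ is Lipschitz, it follows that $\sqrt{\bar\mu}\,|Dg_e|\le N\sqrt{g_e}$.

On $6Q$ we have $|z-z_0|\le Nr\bar\mu(z_0)^{1/2}$. Hence $\bar\mu(z_0)\le\bar\mu(z)+Nr\bar\mu(z_0)^{1/2}$, and Young's inequality gives $\bar\mu(z_0)\le N\bar\mu(z)$. Therefore
\[
|D_yg_e|\le r\bar\mu(z_0)^{1/2}|Dg_e|\le Nr\sqrt{g_e}\le Ng_e,\qquad|\partial_sg_e|\le Nr^2\le Ng_e.
\]
Thus $\log g_e$ is Lipschitz in $(s,y)$, uniformly in $e$. The values of the quadratic form $\tilde A$ on unit vectors are the ratios $g_e(z)/g_e(z_0)$, so the lemma follows.
\end{proof}

The cylinders increase with $r$, and $\tau Q_r\subset Q_{\tau r}\subset\tau^2Q_r$ for $\tau\ge1$. In particular $|Q_{2r}|\le N|Q_r|$. By Lemma \ref{geom},
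\begin{equation}\label{engulf}
Q_r(z_0)\cap Q_r(z_1)\ne\emptyset\quad\Longrightarrow\quad Q_r(z_1)\subset Q_{Nr}(z_0).
\end{equation}
So the cylinders are comparable to the balls of a quasi-metric which makes $(\bR^{d+1},dz)$ a space of homogeneous type. Lemma \ref{geom} also gives $c>0$ such that $Q_{cr}(z)\subset3Q$ and $|Q_{cr}(z)|\ge N^{-1}|Q|$ for all $z\in2Q$.

We call $\zeta\in C_0^\infty$ an \emph{$r$-cutoff} if
\[
|\zeta|+r|\sigma^TD\zeta|+r^2\big(|D\zeta|+\sV(\zeta)\big)\le N.
\]
By Lemma \ref{geom}, any fixed smooth function of $(s,y)$ supported in $6Q$ is an $r$-cutoff.

\subsection{Maximal functions and coverings}
Let $\cM$ be the uncentered maximal operator over cylinders, and let $\cM_pg=(\cM|g|^p)^{1/p}$. We use the following facts about spaces of homogeneous type; see \cite{CW,MS,ST}. The operator $\cM$ is of weak type $(1,1)$, and it is bounded on $L_p(\omega)$ for $A_p$ weights. The Lebesgue differentiation theorem holds along cylinders. Every bounded open set $\Omega$ has a Whitney covering by cylinders $Q_i=Q_{r_i}(z_i)$ such that:
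\begin{itemize}
\item $\Omega=\bigcup Q_i=\bigcup6Q_i$, and $Q_{Nr_i}(z_i)\not\subset\Omega$;
\item each $6Q_i$ meets at most $N$ of the sets $6Q_k$, and their radii are comparable to $r_i$.
\end{itemize}
If $g$ is bounded with compact support, then $\{\cM_pg>\lambda\}$ is open and bounded, by \eqref{engulf} and the bound $|Q_r|\ge cr^{2d+2}$.

\subsection{Local estimates}
In the coordinates \eqref{coord}, the Schauder and $W^{1,2}_p$ theories \cite[Chapters IV and VII]{Lie} apply to $r^2\sL_r$ with uniform constants. In particular, for $p>1$ and $w\in W^{1,2}_\infty(Q)$,
\begin{equation}\label{grad}
|w(z_0)|+r|G_r(z_0)^{1/2}Dw(z_0)|\le N\big(\|w\|_{p,Q}+r^2\|\sL_rw\|_{L_\infty(Q)}\big).
\end{equation}

Next, the definition of $\sL u$ gives
\begin{equation}\label{comm}
R_\eps u:=\sL u^\eps-(\sL u)^\eps=-\int D_{\xi_i}\big[(a_{ij}(t,\xi)-a_{ij}(t,x))\eta_\eps(x-\xi)\big]D_ju(t,\xi)\,d\xi.
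\end{equation}
Since $A$ is Lipschitz, we obtain the familiar commutator bound (cf.\ \cite{DL})
\begin{equation}\label{comm2}
|R_\eps u|+\eps|D^2u^\eps|\le N\fint_{B_\eps(x)}|Du(t,\xi)|\,d\xi.
\end{equation}

\begin{lemma}\label{cacc}
If $1<p\le2$ and $v\in C^{1,2}(\overline{4Q})$, then
\[
r\|\sigma^TDv\|_{p,3Q}\le N\big(\|v\|_{p,4Q}+r^2\|\sF(v)\|_{p,4Q}\big).
\]
\end{lemma}
\begin{proof}
Let $\Psi(v)=(v^2+\gamma^2)^{p/2}$ with $\gamma>0$. Then
\[
\Psi''\ge c\Psi^{1-2/p},\qquad|\Psi'|\le N\Psi^{1-1/p},\qquad\Psi''|\sigma^TDv|^2=\Psi'\sL v-\sL\Psi(v).
\]
Let $\zeta$ be an $r$-cutoff supported in $4Q$ and equal to one on $3Q$. Multiply the last identity by $\zeta^2$ and integrate by parts once. Young's inequality gives
\[
I:=\fint_{4Q}\zeta^2\Psi''|\sigma^TDv|^2\le N\fint_{4Q}\big(r^{-2}\Psi+\Psi^{1-1/p}\sF(v)\big).
\]
By H\"older's inequality, $\fint_{4Q}|\zeta\sigma^TDv|^p\le NI^{p/2}(\fint_{4Q}\Psi)^{1-p/2}$. Combine the two bounds and let $\gamma\to0$.
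\end{proof}

\section{Equations with $B=I$}\label{s4}

\subsection{The $L_2$ estimate}
Let $|D|=(-\Delta)^{1/2}$ and $[\phi]^2=\int\phi\,|D|\phi\,dx$, and put
\[
J(\phi,\psi)=D_k\phi\,D_l\psi-D_l\phi\,D_k\psi
\]
for fixed $k,l$. The next lemma is a case of the estimates in \cite{BN}. We include the short proof.

\begin{lemma}\label{jac}
If $\beta$ is bounded and Lipschitz on $\bR^d$ and $\phi,\psi\in H^1(\bR^d)$, then
\[
\Big|\int\beta J(\phi,\psi)\,dx\Big|\le N\|D\beta\|_{L_\infty}[\phi][\psi].
\]
\end{lemma}
\begin{proof}
Let $\Phi=e^{-\tau|D|}\phi$, $\Psi=e^{-\tau|D|}\psi$, and $I(\tau)=\int\beta J(\Phi,\Psi)\,dx$. Then $I(\infty)=0$, and integration by parts gives
\[
I'(\tau)=-\int\big(\Phi_\tau J(\beta,\Psi)+\Psi_\tau J(\Phi,\beta)\big)\,dx.
\]
By Plancherel's theorem, $\int_0^\infty\!\int(\Phi_\tau^2+|D\Phi|^2)=[\phi]^2$, and likewise for $\Psi$. Integrate in $\tau$ and use the Cauchy--Schwarz inequality.
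\end{proof}

\begin{proposition}\label{L2}
For compactly supported $u\in W^{1,2}_2(\bR^{d+1})$, we have $\|\sV(u)\|_{L_2}\le N\|\sF(u)\|_{L_2}$.
\end{proposition}
\begin{proof}
We may assume that $u$ is smooth. Put $U=\sigma^TD^2u\,\sigma$ and $Lu=\tr U$. In the first two steps we fix $t$ and prove
\begin{equation}\label{ell}
\|U\|\le N(\|Lu\|+\|Du\|),
\end{equation}
where $\|\cdot\|$ is the norm of $L_2(\bR^d)$.

\smallskip\noindent\emph{Step 1.}
Suppose that $|\sigma|+|D\sigma|\le N$. Let $X_i=\sigma_{ki}D_k$ and $Z_i=X_iu$. Calder\'on's theorem \cite{Cal} states that the commutator of $|D|$ with multiplication by a Lipschitz function $g$ is bounded on $L_2$, with norm at most $N\|Dg\|_{L_\infty}$. Hence
\begin{align*}
\sum_i[Z_i]^2&\le\int(D_k|D|u)\,a_{kl}D_lu\,dx+N\|Du\|^2\\
&=-\int(|D|u)\,(Lu+D_ka_{kl}D_lu)\,dx+N\|Du\|^2\\
&\le\|Du\|\,\|Lu\|+N\|Du\|^2.
\end{align*}
Next, $X_iZ_j=U_{ij}+O(|Du|)$ and $U$ is symmetric. Therefore
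\[
|U|^2-(Lu)^2=X_iZ_j\,X_jZ_i-X_iZ_i\,X_jZ_j+O\big(|U||Du|+|Du|^2\big).
\]
The first two terms on the right add up to
\[
\sigma_{ki}\sigma_{lj}\,(D_kZ_j\,D_lZ_i-D_lZ_j\,D_kZ_i).
\]
By Lemma \ref{jac}, the integral of this expression is at most $N\sum_i[Z_i]^2$. Now \eqref{ell} follows from Young's inequality.

\smallskip\noindent\emph{Step 2.}
In general, let $\mu=|S|$. Take $x_0$ with $\mu(x_0)>0$ and let $\ell=c\mu(x_0)$, with $c$ so small that $\mu$ is within a factor of two of $\mu(x_0)$ on $B_{2\ell}(x_0)$. Since $\sigma=S/|S|^{1/2}$, the matrix $\ell^{-1/2}\sigma(x_0+\ell\,\cdot)$ is bounded and Lipschitz on $B_2$, with uniform constants. Extend it to $\bR^d$, and apply Step 1 to a cutoff of $u(x_0+\ell\,\cdot)$ minus its mean. By the Poincar\'e inequality,
\[
\int_{B_\ell(x_0)}|U|^2\le N\int_{B_{2\ell}(x_0)}\big((Lu)^2+|Du|^2\big).
\]
The radius $\ell$ varies slowly with $x_0$. So $\{\mu>0\}$ can be covered by such balls, with bounded overlap of their doubles. As $U=0$ where $\mu=0$, summation gives \eqref{ell}.

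\smallskip\noindent\emph{Step 3.}
Integrating over $\bR^{d+1}$, we have
\[
2\int u_tLu=\int\partial_ta_{ij}D_iuD_ju-2\int u_tD_ia_{ij}D_ju\le\frac12\int u_t^2+N\int|Du|^2.
\]
Expanding $\int(u_t-Lu)^2$ now shows that $\|u_t\|_{L_2}+\|Lu\|_{L_2}\le N\|\sF(u)\|_{L_2}$. Together with \eqref{ell}, this finishes the proof.
\end{proof}

\subsection{Approximation on a cylinder}

\begin{lemma}\label{approx}
Let $p\in(1,\infty)$, $Q=Q_r(z_0)$, and $\eps=r^2$. Suppose that $u,Du,\sL u\in L_p(6Q)$, and put $\Lambda=\|\sF(u)\|_{p,6Q}$. There is $h\in C^{1,2}(5Q)$, independent of $p$, such that:
\begin{itemize}
\item[(a)] $\sF(h)+r|G_r^{1/2}D^2h|\le N\Lambda$ in $4Q$;
\item[(b)] $\|u-h\|_{p,5Q}\le Nr^2\Lambda$, and $\sup_{5Q}|u^\eps-h|\le Nr^2\Lambda$ if $p>d+2$;
\item[(c)] $\sup_Q\sV(h)\le N\|\sV(h)\|_{p,2Q}+N\Lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $T\ge r^2I$, a spatial translation of length at most $\eps$ maps $5Q$ into $6Q$. By \eqref{comm2} and Minkowski's inequality,
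\[
\|\sL_ru^\eps\|_{p,5Q}+\|Du^\eps\|_{p,5Q}+r^{-2}\|u-u^\eps\|_{p,5Q}\le N\Lambda.
\]
Let $w$ solve $\sL_rw=\sL_ru^\eps$ in $5Q$ and vanish on the parabolic boundary. In the variables $(s,y)$, its $W^{1,2}_p$ norm is at most $Nr^2\Lambda$. Put $h=u^\eps-w$. Then (b) holds, and $\sL_rh=0$, so $h\in C^{1,2}(5Q)$. Also $\|Dh\|_{p,5Q}\le N\Lambda$, because $|Dw|\le r^{-2}|D_yw|$.

Let $v=Dh$, the gradient in the original variable $x$. Difference quotients show that $v\in W^{1,2}_{q,\mathrm{loc}}(5Q)$ for all $q<\infty$, and that $\sL_rv_k=D_ka_{ij}D_iv_j$. In the variables $(s,y)$, this reads
\[
\partial_sv_k-\tr(\tilde AD_y^2v_k)=D_ka_{ij}\,(r^2T^{-1}D_yv_j)_i.
\]
The coefficients on the right are bounded by $N$, since $T\ge r^2I$. The system is coupled only through these first order terms. Interior $W^{1,2}_q$ estimates and bootstrapping therefore give
\[
\sup_{4Q}\big(|v|+|D_yv|\big)\le N\|v\|_{p,5Q}\le N\Lambda.
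\]
As $D_yv=TD^2h$ and $\sL h=r^2\Delta h$, this proves (a).

For (c), use the identity
\[
|G_r^{1/2}D^2h\,G_r^{1/2}|^2=|\sigma^TD^2h\,\sigma|^2+2r^2|\sigma^TD^2h|^2+r^4|D^2h|^2.
\]
Put $W=r^{-2}(|h_s|+|D_y^2h|)$. By (a) and Lemma \ref{geom}, we have $\sV(h)\le NW$ and $W\le N(\sV(h)+\Lambda)$ in $4Q$. The Poincar\'e inequality gives an affine function $\ell$ of $y$ alone with $\|h-\ell\|_{p,2Q}\le Nr^2\|W\|_{p,2Q}$. Since $\sL_r(h-\ell)=0$, the interior Schauder estimate yields $\sup_QW\le N\|W\|_{p,2Q}$. This proves (c).
\end{proof}

Suppose now that $u$ is smooth, $1<p\le2$, and $\zeta$ is an $r$-cutoff supported in $3Q$. The product rule
\begin{equation}\label{prod}
\sL(\zeta v)=\zeta\sL v-2\,\sigma^TD\zeta\cdot\sigma^TDv+v\sL\zeta,
\end{equation}
together with (a), (b), and Lemma \ref{cacc} for $v=u-h$, gives
\begin{equation}\label{cut}
\|\sF(\zeta(u-h))\|_{p,3Q}\le N\|\sF(u)\|_{p,6Q}.
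\end{equation}

\subsection{The estimate for $1<p\le2$}

\begin{proposition}\label{small}
If $1<p\le2$, then $\|\sV(u)\|_{L_p}\le N\|\sF(u)\|_{L_p}$ for all compactly supported $u\in W^{1,2}_p(\bR^{d+1})$.
\end{proposition}
\begin{proof}
We may assume that $u$ is smooth and $p<2$. Fix $p_0\in(1,p)$. Put $F=\sF(u)$ and $\Omega=\{\cM_{p_0}F>\lambda\}$ for $\lambda>0$. Take a Whitney covering $Q_i$ of $\Omega$, and let $h_i$ be given by Lemma \ref{approx} on $Q_i$. A fixed dilate of $Q_i$ meets the complement of $\Omega$, so $\|F\|_{p_0,6Q_i}\le N\lambda$. Hence
\begin{equation}\label{hi}
\sF(h_i)+r_i^2|D^2h_i|\le N\lambda\ \text{ in }4Q_i,\qquad\|u-h_i\|_{p_0,5Q_i}\le Nr_i^2\lambda.
\end{equation}
Choose $r_i$-cutoffs $\zeta_i\ge0$ supported in $2Q_i$ and equal to one on $Q_i$. Neighboring radii are comparable, so $\varphi_i=\zeta_i/\sum_k\zeta_k$ is again an $r_i$-cutoff. Define
\[
b_i=\varphi_i(u-h_i),\qquad v=u-\sum_ib_i.
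\]

We claim that $\sF(v)\le N\lambda$ in $\Omega$. Near a point $z\in Q_k$ we have
\[
v=h_k+\sum_i\varphi_i(h_i-h_k),
\]
with at most $N$ nonzero terms. Suppose that $z\in2Q_i$. There is a cylinder $Q'=Q_\rho(z)\subset3Q_i\cap3Q_k$ whose radius and measure are comparable to those of $Q_i$ and $Q_k$. By \eqref{hi}, the function $g=h_i-h_k$ satisfies
\[
\|g\|_{p_0,Q'}\le N\rho^2\lambda,\qquad|\sL_\rho g|+\sF(g)\le N\lambda\ \text{ in }Q'.
\]
So \eqref{grad} gives $|g(z)|+\rho|\sigma^TDg(z)|\le N\rho^2\lambda$. The claim follows from \eqref{prod}.

Now apply Proposition \ref{L2} to $u-\sum_{i\le n}b_i$. Each $b_i$ has compact support in $\Omega$, so outside $\Omega$ this function has the same derivatives as $u$. By \eqref{cut} with exponent $2$ and bounded overlap, $\sum_i\sF(b_i)\in L_2$. Letting $n\to\infty$, we obtain by dominated convergence
\[
\int_{\Omega^c}\sV(u)^2\le N\int_{\Omega^c}F^2+N\lambda^2|\Omega|.
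\]
Since $F\le\lambda$ almost everywhere on $\Omega^c$,
\[
|\{\sV(u)>\lambda\}|\le N|\{\cM_{p_0}F>\lambda\}|+N\lambda^{-2}\int_{\{F\le\lambda\}}F^2.
\]
Multiply by $\lambda^{p-1}$ and integrate. As $p_0<p<2$, both terms on the right contribute at most $N\|F\|_{L_p}^p$.
\end{proof}

\begin{lemma}\label{split}
If $u$ is smooth and $1<p\le2$, then in Lemma \ref{approx} we also have
\[
\|\sV(u-h)\|_{p,2Q}\le N\Lambda,\qquad\sup_Q\sV(h)\le N\|\sV(u)\|_{p,2Q}+N\Lambda.
\]
\end{lemma}
\begin{proof}
Take an $r$-cutoff $\zeta$ supported in $3Q$ and equal to one on $2Q$. Proposition \ref{small} for $\zeta(u-h)$ and \eqref{cut} give the first bound. The second then follows from Lemma \ref{approx}(c).
\end{proof}

\section{Equations with VMO coefficients}\label{s5}

\begin{proof}[Proof of Theorem \ref{thm2}]
Assume that $K=1$. We first take $q=p$, and we regard $\omega(t)$ as a weight on $\bR^{d+1}$. Choose $1<p_0<p_1<\min\{p,2\}$ so that $\omega\in A_{p/p_1}(\bR)$, with constants depending only on $p$ and $K_0$. The cylinders are products of intervals and ellipsoids. So $\omega$ is also an $A_{p/p_1}$ weight for them, and there is $\theta>0$ such that
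\begin{equation}\label{ainf}
\omega(E)\le N(|E|/|Q|)^\theta\omega(Q)\qquad\text{for }E\subset Q.
\end{equation}
In Steps 1 and 2, suppose that $u$ is supported in a time interval $I$ of length at most $\delta r_0^2$. Put
\[
V=\sV(u),\qquad f=|\sP u|+|Du|,\qquad g=\cM_{p_0}f+\delta^{1/p_0-1/p_1}\cM_{p_1}V.
\]

\smallskip\noindent\emph{Step 1.}
We claim that on every cylinder $Q=Q_r(z_0)$ we have $V\le V_1+V_2$, where
\begin{equation}\label{dec}
\|V_1\|_{p_0,Q}\le N\inf_Qg,\qquad\sup_QV_2\le N\inf_Q\cM_{p_0}V+N\inf_Qg.
\end{equation}
Let $Q^*=Q_{6r/\nu}(z_0)$. Let $\bar B=(B)_{Q^*}$ if $6r/\nu\le r_0$, and let $\bar B$ be the identity matrix otherwise. In both cases,
\[
\fint_{Q^*}|B-\bar B|\,\mathbf 1_I(t)\le N\delta.
\]
Put $\bar\sigma=\sigma\bar B^{1/2}$, and use bars for the objects associated with $\bar\sigma$. The matrix $|\bar\sigma|\bar\sigma$ is a $1$-homogeneous function of $S$, smooth away from zero. So it is Lipschitz with a constant $\kappa(d,m,\nu)$. Also $\nu\sV\le\bar\sV\le\nu^{-1}\sV$. The $\bar\sigma$-cylinder $\bar Q$ with center $z_0$ and radius $r/\sqrt\nu$ satisfies $Q\subset\bar Q$ and $6\bar Q\subset Q^*$.

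Since $|\bar\sL u|\le|\sP u|+|B-\bar B|V$, H\"older's inequality gives
\[
\|\bar\sF(u)\|_{p_0,6\bar Q}\le N\|f\|_{p_0,Q^*}+N\delta^{1/p_0-1/p_1}\|V\|_{p_1,Q^*}\le N\inf_Qg.
\]
Apply Lemma \ref{split} to $\bar\sigma$ on $\bar Q$. Then \eqref{dec} holds with $V_1=\sV(u-h)$ and $V_2=\sV(h)$.

\smallskip\noindent\emph{Step 2.}
We show that there is $b>1$ such that, for all $\lambda>0$ and $\gamma\in(0,1)$,
\begin{equation}\label{good}
\omega\{\cM_{p_0}V>b\lambda,\ g\le\gamma\lambda\}\le N\gamma^\theta\,\omega\{\cM_{p_0}V>\lambda\}.
\end{equation}
Let $Q_i$ be a Whitney covering of $\Omega=\{\cM_{p_0}V>\lambda\}$. Let $E_i$ be the part of the set on the left of \eqref{good} that lies in $Q_i$, and assume that $E_i\ne\emptyset$. Choose $\hat Q_i=Q_{Nr_i}(z_i)$ so that it contains a point outside $\Omega$, as well as every cylinder of radius at most $r_i$ that meets $Q_i$.

By \eqref{engulf}, any cylinder $Q'$ of radius at least $r_i$ that meets $Q_i$ lies in a cylinder of comparable measure that meets $\Omega^c$. Hence $\|V\|_{p_0,Q'}\le N\lambda$. For large $b$, it follows that $\cM_{p_0}(V\mathbf 1_{\hat Q_i})>b\lambda$ on $E_i$.

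Applied on $\hat Q_i$, \eqref{dec} gives $V_2\le N\lambda$ and $\|V_1\|_{p_0,\hat Q_i}\le N\gamma\lambda$. After increasing $b$, we get $\cM_{p_0}(V_1\mathbf 1_{\hat Q_i})>\lambda$ on $E_i$. The weak type estimate yields $|E_i|\le N\gamma|Q_i|$. Now \eqref{good} follows from \eqref{ainf} and bounded overlap.

The norm of $\cM_{p_0}V$ in $L_p(\omega)$ is finite, because $V$ is bounded with compact support. Integrate \eqref{good} against $\lambda^{p-1}\,d\lambda$ and fix a small $\gamma$. With the weighted maximal theorem, this gives
\[
\|V\|_{L_p(\omega)}\le N\|g\|_{L_p(\omega)}\le N\|f\|_{L_p(\omega)}+N\delta^{1/p_0-1/p_1}\|V\|_{L_p(\omega)}.
\]
For small $\delta$, the last term is absorbed.

\smallskip\noindent\emph{Step 3.}
If $r_0<\infty$, take a partition of unity $\xi_j(t)$ with bounded overlap, supports of length at most $\delta r_0^2$, and $|\xi_j'|\le N(\delta r_0^2)^{-1}$. Apply Step 2 to each $\xi_ju$ and sum the $p$-th powers. This proves \eqref{main2} for $q=p$.

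For $q\ne p$ we use Rubio de Francia's extrapolation theorem, in the form of \cite[Theorem 2.5]{DK}. It provides $K_1=K_1(p,q,K_0)$ with the following property. If $\|\Phi\|_{L_p(\omega)}\le N\|\Psi\|_{L_p(\omega)}$ whenever $[\omega]_{A_p}\le K_1$, then $\|\Phi\|_{L_q(\omega)}\le N'\|\Psi\|_{L_q(\omega)}$ whenever $[\omega]_{A_q}\le K_0$. Choose $\delta$ according to $K_1$, and take for $\Phi(t)$ and $\Psi(t)$ the $L_p(\bR^d)$ norms of $V$ and $f+r_0^{-2}|u|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Multiply $\sigma$ by a nonnegative smooth cutoff, and multiply $u$ by a second cutoff supported where the first equals one. We may then assume that \eqref{H} holds and that $u$ has compact support.

By \eqref{comm2}, $\|R_\eps u\|_{L_p}\le N\|Du\|_{L_p}$. If $D^2u\in L_p$, then \eqref{comm} shows that $\|R_\eps u\|_{L_p}=O(\eps)$. By density, $R_\eps u\to0$ in $L_p$. Hence $u^\eps\in W^{1,2}_p$, $\sL u^\eps\to\sL u$, and $Du^\eps\to Du$ in $L_p$. Theorem \ref{thm1}, applied to $u^\eps-u^{\eps'}$, shows that $\partial_tu^\eps$ and $\sigma^TD^2u^\eps\sigma$ are Cauchy in $L_p$.
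\end{proof}

\section{Degenerate viscous Hamilton--Jacobi equations}\label{s6}

Viscosity solutions are understood as in \cite{CIL}.

\begin{theorem}\label{thmHJ}
Let $\cO\subset\bR^{d+1}$ be open, let $|\sigma|\sigma$ and $u$ be locally Lipschitz in $\cO$, and let $H$ be continuous on $\cO\times\bR\times\bR^d$. Suppose that $u$ is a viscosity solution of \eqref{HJ} in an open set $\cO'$ with $\{\sigma\ne0\}\subset\cO'\subset\cO$. Then the following hold.
\begin{itemize}
\item[(i)] We have $\sigma^TD^2u\,\sigma\in L_{p,\mathrm{loc}}(\cO)$ for all $p<\infty$, and
\[
u_t+H(z,u,Du)=\tr(\sigma^TD^2u\,\sigma)\quad\text{a.e.\ in }\cO'.
\]
\item[(ii)] The vector $\sigma^TDu$ has a representative which is locally $\frac12$-H\"older continuous in $(t,x)\in\cO$.
\item[(iii)] If $\sigma$ is locally Lipschitz and $\cO'=\cO$, then
\[
\partial_tu^\eps+\big[H(\cdot,u,Du)\big]^\eps-\tr(AD^2u^\eps)=O(\sqrt\eps)\quad\text{in }L_{\infty,\mathrm{loc}}(\cO).
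\]
\end{itemize}
\end{theorem}

\begin{remark}
For the half space equation of \cite{DPT} with $\alpha\ge1$, take $\sigma=(x_d)_+^{\alpha/2}I$ and $\cO'=\cO\cap\{x_d>0\}$, and reflect $u$ and $H$ evenly in $x_d$. Then (i) and (ii) hold up to the boundary for every Lipschitz solution, with no boundary condition. If $H$ is convex in $Du$ and locally Lipschitz, then (iii) and Jensen's inequality show that $u^\eps$ is a subsolution up to an error $O(\sqrt\eps)$. This is the commutation lemma of \cite{MT} for general diffusion matrices.
\end{remark}

\begin{remark}
The exponents cannot be improved. For $\sigma=I$ and continuous $H=H(x)$, it is classical that $D^2u$ may be unbounded. For (ii), let $d=2$, $\sigma=(1,0)^T$, and
\[
u=\frac{|x_2|}{\log|x_2|}\,\psi\big(x_1|x_2|^{-1/2}\big),\qquad\psi\in C_0^\infty(\bR),\quad\psi'(0)=1.
\]
Near the origin, $u$ is Lipschitz and $H(x):=D_{11}u$ is continuous, so $u$ solves \eqref{HJ}. But $D_1u(0,x_2)=|x_2|^{1/2}/\log|x_2|$ is not H\"older continuous with any exponent greater than $1/2$.
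\end{remark}

We first prove the linear statement behind (ii).

\begin{lemma}\label{holder}
Assume \eqref{H} with $K=1$. Let $u$ be Lipschitz on $\bR^{d+1}$, and suppose that $\Lambda:=\||u_t|+\sF(u)\|_{L_\infty}<\infty$. Then
\[
[\sigma^TDu]_{C^{1/2}}\le N\Lambda,\qquad\|\sigma^TD(u-u^\eps)\|_{L_\infty}\le N\Lambda\sqrt\eps.
\]
\end{lemma}
\begin{proof}
Let $r^2=\eps$. For $e\in\bR^{d+1}$ with $|e|\le\eps$ and $\eps'\in\{\eps,\eps/2\}$, put $w=u^\eps(\cdot+e)-u^{\eps'}$. Then $|w|\le N\Lambda\eps$. By \eqref{comm2} and the bound $|A(z+e)-A(z)|\le N\eps$, we also have $|\sL_rw|\le N\Lambda$. So \eqref{grad} gives
\[
|\sigma^TDw|\le N\Lambda\sqrt\eps\quad\text{everywhere}.
\]
Put $Z_\eps=\sigma^TDu^\eps$. Take $e=0$ and $\eps'=\eps/2$, and sum over dyadic scales. This shows that $\sigma^TDu$ has a continuous representative $Z$ with $|Z-Z_\eps|\le N\Lambda\sqrt\eps$.

Now take $\eps'=\eps=|e|$. Since $\sigma=S/|S|^{1/2}$ is $\frac12$-H\"older continuous,
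\[
|Z_\eps(z+e)-Z_\eps(z)|\le\Lambda|\sigma(z+e)-\sigma(z)|+|\sigma^TDw(z)|\le N\Lambda\sqrt\eps.
\]
The last two estimates give the H\"older bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmHJ}]
We work in a compact subset of $\cO$. The constants $C$ depend on the Lipschitz bounds and on the size of $H$ there.

\smallskip\noindent\emph{Step 1: $\sL u$ is locally bounded.}
Let $u_\delta$ be the sup-convolution of $u$ in $(t,x)$ with penalty $|z-z'|^2/(2\delta)$. It is uniformly Lipschitz, and its Hessian is at least $-I/\delta$. Consider a compact subset of $\cO'$ and a small $\delta$. At almost every $z$ in this set, the subsolution property gives $\tr(A(z_\delta)D^2u_\delta(z))\ge-C$, for some $z_\delta$ with $|z_\delta-z|\le C\delta$. Since $A$ is Lipschitz,
\[
0\le A(z)+C_1\delta I-A(z_\delta)\le2C_1\delta I
\]
for a suitable $C_1$. Hence $\tr((A+C_1\delta I)D^2u_\delta)\ge-C$ almost everywhere. The singular part of $D^2u_\delta$ is nonnegative, so this inequality also holds in distributions. Let $\delta\to0$, using the weak-$*$ convergence of $Du_\delta$. We obtain $\tr(AD^2u)\ge-C$ in $\cO'$. Inf-convolution gives the opposite bound.

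To pass from $\cO'$ to $\cO$, let $\mu=\tr A$. Multiply a test function by $\chi(\mu/\delta)$, where $\chi$ is smooth, vanishes on $[0,1]$, and equals one on $[2,\infty)$. The term in which $\chi$ is differentiated is at most $C|\{\delta<\mu<2\delta\}|$, which tends to zero. Moreover, $A$ and $DA$ vanish almost everywhere on $\{\mu=0\}$. Thus $f:=\sL u\in L_{\infty,\mathrm{loc}}(\cO)$.

Corollary \ref{cor} now gives the first assertion of (i). After localizing as in the proof of that corollary and rescaling, we may assume that Lemma \ref{holder} applies to $u$. This gives (ii).

\smallskip\noindent\emph{Step 2: $f=-H(z,u,Du)$ almost everywhere in $\cO'$.}
Fix $p>d+2$. Let $z_0\in\cO'$ be an $L_p$ Lebesgue point of $f$ and $Du$ with respect to the cylinders. Put
\[
\ell(z)=f(z_0)(t-t_0)+Du(z_0)\cdot(x-x_0),
\]
and let $Q=Q_r(z_0)$ and $\eps=r^2$. Then $\|\sF(u-\ell)\|_{p,6Q}\to0$ as $r\to0$. Apply Lemma \ref{approx} to $u-\ell$. Since $\ell^\eps=\ell$, we obtain $h$ with
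\[
\sup_Q\sF(h)=o(1),\qquad\sup_Q|u^\eps-\ell-h|=o(r^2),\qquad\|u-u^\eps\|_{p,Q}=o(r^2).
\]
By Lemmas \ref{holder} and \ref{geom}, the functions $r^{-2}(u-u^\eps)$ are uniformly Lipschitz in the variables $(s,y)$. So they tend to zero uniformly on $Q$. Hence $|u-\ell-h|\le\gamma_rr^2$ on $Q$, where $0<\gamma_r\to0$.

Let $\phi=\ell+h+3\gamma_rr^2(s^2+|y|^2)$. Then $u-\phi\ge-\gamma_rr^2$ at $z_0$, and $u-\phi\le-2\gamma_rr^2$ on $\partial Q$. So $u-\phi$ has a local maximum in $Q$. Uniformly in $Q$,
\[
\sL\phi=f(z_0)+o(1),\qquad D\phi=Du(z_0)+o(1).
\]
The subsolution property gives $f(z_0)+H(z_0,u(z_0),Du(z_0))\le0$ in the limit. The reverse inequality is proved in the same way. With Corollary \ref{cor}, this completes (i).

\smallskip\noindent\emph{Step 3: proof of \textup{(iii)}.}
By Step 2, the expression in (iii) is $R_\eps u$. Fix $(t,x)$ and suppress $t$. With $E(\xi)=\sigma(\xi)-\sigma(x)$, we have
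\[
A(\xi)-A(x)=E\sigma(x)^T+\sigma(x)E^T+EE^T.
\]
In \eqref{comm}, the last term contributes $O(\eps)$. The first two contribute equally, because the distribution $D^2u$ is symmetric. Thus
\[
R_\eps u=-2\int D_{\xi_i}\big[E_{ik}(\xi)\eta_\eps(x-\xi)\big]\,\big(\sigma(x)^TDu(\xi)\big)_k\,d\xi+O(\eps).
\]
The kernel $D_{\xi_i}[E_{ik}\eta_\eps]$ has integral zero and $L_1$ norm at most $C$. On its support, (ii) gives
\[
\sigma(x)^TDu(\xi)=(\sigma^TDu)(x)+O(\sqrt\eps).
\]
Therefore $|R_\eps u|\le C\sqrt\eps$.
\end{proof}

\end{document}
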